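# The Covert Capacity of the Noncoherent MIMO Block Rayleigh Fading Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communication that must escape detection by a warden is studied for the noncoherent multiple-input multiple-output (MIMO) Rayleigh block fading channel. The number of nats that can be hidden in $n$ channel uses is of order $\sqrt n$, and the constant, called the covert capacity, is found here in two cases. In the first, the coherence length $T$ is fixed. For all antenna numbers and a broad class of wardens, with or without channel knowledge, the capacity is achieved by on-off signaling with an isotropic rank-one symbol of a single energy. The scalar case proves a conjecture of Tahmasbi, Savard and Bloch. In the second case, $T$ grows with $n$ and the warden also sees noncoherent Rayleigh fading. The capacity is then obtained in closed form as a function of $\lim(\log n)/T$. It equals the coherent covert capacity if and only if this limit is zero.

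## I. Introduction

This paper determines how much information can be sent over a MIMO block fading channel when the transmission must be hidden from a warden and neither end of the link knows the fading. The noncoherent model is a natural one for this task. Covertness forces the signal-to-noise ratio (SNR) per dimension to vanish, and energy spent on pilots is as visible to the warden as energy spent on data.

Bash, Goeckel and Towsley [1] showed that on the order of $\sqrt n$ bits, and no more, can be sent covertly in $n$ uses of a Gaussian channel. Wang, Wornell and Zheng [2] and Bloch [3] found the constant for discrete memoryless and Gaussian channels. MIMO channels without fading were treated in [4], [5]. Quasi-static MIMO fading, where a codeword sees one channel realization, was treated recently in [6].

Less is known when the fading is unknown and changes many times within a codeword. Tahmasbi, Savard and Bloch [7] studied the single-antenna Rayleigh channel with $T=1$. They expressed its covert capacity as a supremum over distributions with any finite number of mass points, and conjectured from numerical evidence that on-off keying is optimal. Ramtin, Goeckel and Towsley [8] considered single-antenna block fading with any coherence length $T=o(n)$. They proved that the throughput is $\Theta(\sqrt n)$, without the constant. To our knowledge, the conjecture has remained open, and the constant was unknown for $T>1$ and for multiple antennas.

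Our approach comes from the work of Srinivasan and Varanasi [9] on peak-limited constellations at low SNR. They optimize a matrix constellation in stages. Convexity in the eigenvalues forces each symbol to have unit rank, and a second convexity argument leaves one non-zero energy. The symbols are then spread over orthogonal directions, which reduces the $\chi^2$-divergence in Verdú's formula [10] for the wideband slope. The resulting constellation is called STORM.

Covert throughput is governed by a similar ratio of a relative entropy to the square root of a $\chi^2$-divergence. Here, however, the two divergences belong to different receivers. There is also no peak constraint to fix the energy and no limit on the number of symbols. We spread the symbols over *all* directions, as in [11], and linearize the $\chi^2$-divergence at that input. This decouples the symbols, so that rank and energy can be optimized in turn as in [9].

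For fixed $T$, this reduces the covert capacity to the maximum of an explicit function of one variable, and it proves the conjecture of [7]. The warden may have no, partial or perfect knowledge of its channel.

For growing $T$, we find the constant in the setting of [8], under a relative entropy constraint and with any numbers of antennas. The cost of not knowing the channel does not vanish merely because $T\to\infty$. It vanishes exactly when $T$ grows faster than $\log n$. The idea of scaling coherence with SNR is from [12], and our proof uses the truncated second moment method of sparse signal detection [13], [14].

The notation is as follows. Boldface letters denote vectors and matrices, $\mathbf X^*$ is the conjugate transpose, and $\|\cdot\|$ is the Frobenius norm. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $x_+=\max(x,0)$. The symbol $\Gamma_k$ denotes a sum of $k$ independent unit-mean exponential variables, independent of the other variables in the same expression. The integral of $f$ under a distribution $Q$ is $Q(f)$, and $Q(f;A)$ is the integral over the event $A$. Logarithms are natural.

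## II. System Model

The transmitter, receiver and warden have $N_t$, $N_r$ and $N_w$ antennas. In each block the input is $\mathbf X\in\mathbb C^{T\times N_t}$, and the receiver and the warden obtain

$$\mathbf Y=\sqrt\theta\,\mathbf X\mathbf H+\mathbf N,\qquad \mathbf Z=\mathbf X\mathbf G+\mathbf W, \tag{1}$$

respectively, where $\theta>0$. The entries of $\mathbf H$, $\mathbf N$ and $\mathbf W$ are i.i.d. $\mathcal{CN}(0,1)$. The warden also observes side information $S$ about $\mathbf G$. The quantities $\mathbf H,\mathbf N,\mathbf W$ and $(\mathbf G,S)$ are mutually independent and are drawn afresh in each block. The transmitter and receiver know only their distributions.

Let $P_{\mathbf X}$ and $Q_{\mathbf X}$ be the laws of $\mathbf Y$ and of $(\mathbf Z,S)$ given $\mathbf X$. Let $Q_\mu$ be the warden's law when $\mathbf X$ has distribution $\mu$.

A code sends one of $M$ equally likely messages in $m$ blocks, that is, in $n=mT$ channel uses. As in [2], [7], it may use a secret key. If $\widehat Q$ is the law of the warden's entire observation, covertness requires

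$$D(\widehat Q\,\|\,Q_0^{m})\le\delta \tag{2}$$

for a fixed $\delta>0$. There is no other input constraint. The *covert capacity* $L$ is the supremum of $\liminf (\log M)/\sqrt{n\delta}$ over code sequences that satisfy (2) and whose average error probability $P_e$ tends to zero.

If $x_1\ge x_2\ge\cdots$ are the eigenvalues of $\mathbf X\mathbf X^*$, then

$$d(\mathbf X)\triangleq D(P_{\mathbf X}\|P_0)=\sum_i d(x_i),\qquad d(x)\triangleq N_r\{\theta x-\log(1+\theta x)\}. \tag{3}$$

The warden enters the results through one power series. Let $\mathbf G'$ be a conditionally independent copy of $\mathbf G$ given $S$. Let $\mathbf u$ and $\mathbf w$ be uniform on the unit spheres of $\mathbb C^T$ and $\mathbb C^{N_t}$, independent of each other and of all else. Define

$$\mathbf v=\mathbf G\mathbf G'^*\mathbf w,\qquad c_k=\frac{\mathrm E\|\mathbf v\|^{2k}}{(N_t)_k(T)_k},\qquad F(y)=\sum_{k\ge1}c_ky^k\in[0,\infty]. \tag{4}$$

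We assume that the law of $\mathbf v$ is unitarily invariant, that $\mathbf v$ is not almost surely zero, and that $F(y)<\infty$ for some $y>0$. This holds for i.i.d. Rayleigh fading that is unknown, known, or observed in i.i.d. Gaussian noise. When $N_t=1$, it holds for every $S$ and every non-zero $\mathbf G$ with $\mathrm Ee^{t\|\mathbf G\|^2}<\infty$ for some $t>0$, since $\mathrm E\|\mathbf v\|^{2k}\le \mathrm E\|\mathbf G\|^{4k}$. Rician, Nakagami and unfaded wardens are therefore included.

Suppose that $\mathbf G$ has i.i.d. $\mathcal{CN}(0,1)$ entries, and put $\mathbf g=\mathbf G'^*\mathbf w$. The *noncoherent Rayleigh warden* has no side information, and $\|\mathbf v\|^2$ is distributed as $\|\mathbf g\|^2\Gamma_{N_t}$. The *coherent Rayleigh warden* has $S=\mathbf G$, and $\|\mathbf v\|^2$ is distributed as $\|\mathbf g\|^2(\|\mathbf g\|^2+\Gamma_{N_t-1})$. Hence, respectively,

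$$c_k=\frac{(N_w)_k}{(T)_k}\qquad\text{and}\qquad c_k=\frac{(N_w)_k}{(T)_k}\cdot\frac{(N_t+N_w+k-1)_k}{(N_t)_k}. \tag{5}$$

The antenna numbers are fixed and $m\to\infty$ in both of the following cases.

(i) *Fixed-coherence case:* $T$ is a constant.

(ii) *Growing-coherence case:* $T\to\infty$ and $(\log n)/T\to\kappa\in[0,\infty]$. In this case the warden is the noncoherent Rayleigh warden.

## III. Maximizing the Covert Throughput at a Fixed Coherence Length

We first recall the known result for the scalar channel. In [7] the throughput is normalized by the divergence actually incurred instead of $\delta$. Corollary 1 shows that both conventions give the same value.

**Theorem 1** ([7]). *For $T=N_t=N_r=N_w=1$ and the noncoherent Rayleigh warden, the covert capacity is*

$$\sup_\nu\ \sqrt2\ \mathrm E[d(x)]\Big/\sqrt{\mathrm E\Big[\frac{xx'}{1-xx'}\Big]}, \tag{6}$$

*where $x,x'$ are independent with law $\nu$, and $\nu$ ranges over finitely supported distributions on $(0,1)$.*

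The conjecture of [7] is that one mass point suffices in (6), so that the input takes two values when the zero symbol is counted. Its matrix analogue is the input

$$\mu_{a,p}:\qquad \mathbf X=\begin{cases}\sqrt a\,\mathbf u\mathbf w^*&\text{with probability }p,\\ \mathbf 0&\text{with probability }1-p.\end{cases} \tag{7}$$

Let $Q_a$ be the warden's law when $p=1$, and let $\ell_a=dQ_a/dQ_0$. Define $R(a)=d(a)/\sqrt{F(a^2)}$ for $a>0$, with $R(a)=0$ when $F(a^2)=\infty$. Our first main result follows.

**Theorem 2** (Fixed-coherence case). *The function $R$ has a unique maximizer $a_\circ$, and*

$$L=\sqrt{\frac2T}\,R(a_\circ)=\max_{a>0}\ \frac{\sqrt2\,N_r\{\theta a-\log(1+\theta a)\}}{\sqrt{T\,F(a^2)}}. \tag{8}$$

*It is achieved by the inputs $\mu_{a_\circ,p}$ with $p$ of order $n^{-1/2}$. Moreover, every input distribution $\mu$ with $0<\chi^2(Q_\mu\|Q_0)<\infty$ satisfies*

$$\mathrm E_\mu[d(\mathbf X)]\le R(a_\circ)\sqrt{\chi^2(Q_\mu\|Q_0)}. \tag{9}$$

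*Equality holds iff, conditioned on $\mathbf X\ne\mathbf 0$, the input has rank one and energy $a_\circ$ almost surely and the warden's law is $Q_{a_\circ}$.*

*Proof:* See Section III-B. ∎

**Corollary 1.** *The conjecture of [7] is true. The supremum in (6) is attained by exactly one distribution, a point mass, and equals*

$$\max_{0<a<1}\sqrt{2(1-a^2)}\,\Big\{\theta-\frac{\log(1+\theta a)}{a}\Big\}.$$

*Proof:* Here $F(y)=y/(1-y)$. The expectation under the root in (6) is the $\chi^2$-divergence of an input whose energy has law $\nu$ [7]. Apply (9) and its equality condition. ∎

### A. Remarks

Except in Remark 4, the warden is the noncoherent Rayleigh warden.

1. The $T$ orthogonal symbols of STORM, with energy $a<1$, have $\chi^2$-divergence $\frac1T\sum_{k\ge1}(N_w)_ka^{2k}/k!$ [9]. This agrees with $F(a^2)$ in the first term, and for $T\ge2$ it is larger in every other term. With its energy optimized, STORM gives the value of (8) for $T=1$, whatever the coherence length. The gain from coherence comes from using more than $T$ directions.

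2. Isotropy in time is necessary for equality in (9). Consider a rank-one symbol of energy $a$ with a random unit column direction $\mathbf q$. The first column of $\mathbf Z$ has characteristic function $\mathrm E\exp(-\|\boldsymbol\xi\|^2-a|\mathbf q^*\boldsymbol\xi|^2)$. This determines all moments of $\mathbf q\mathbf q^*$, and hence its law. No finite constellation therefore attains equality when $T\ge2$.

3. The series $F$ has radius of convergence one, so $a_\circ\le1$. This is the energy threshold above which the wideband slope vanishes in [9]. For $T\ge N_w+3$, Gauss's hypergeometric sum gives $F(1)=N_w/(T-N_w-1)$ and $F'(1)/F(1)=(T-1)/(T-N_w-2)$. By Lemma 2 below, $a_\circ=1$ iff the latter ratio is at most $d'(1)/d(1)$. Since $d'(1)/d(1)>1$, this holds for all large $T$, and then
$$L=N_r\{\theta-\log(1+\theta)\}\sqrt{\frac{2(T-N_w-1)}{N_wT}}. \tag{10}$$
With single antennas and $\theta=1$, (10) holds for $T\ge7$. The capacity is about $0.247$ at $T=1$, $0.367$ at $T=7$, and $0.434$ in the limit.

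4. By (5), additional transmit antennas are useless against the noncoherent Rayleigh warden. Against the coherent one they decrease every $c_k$, and so strictly increase $L$. The random beam $\mathbf w$ makes the effective channel uncertain even to a warden who knows $\mathbf G$.

5. A key of $O(\sqrt n)$ nats suffices, and no key is needed if $d(a_\circ)>N_w\{a_\circ-\log(1+a_\circ)\}$. This is shown in Appendix B.

### B. Proof of Theorem 2

We begin with the standard reduction to one block [2], [3]. Given a code, let $\mu$ be the average of its $m$ block input distributions, and put $\epsilon=\sqrt{\delta/m}$. Then

$$(1-P_e)\log M\le m\,\mathrm E_\mu[d(\mathbf X)]+\log2,\qquad D(Q_\mu\|Q_0)\le\epsilon^2. \tag{11}$$

The first bound is Fano's inequality, with the mutual information bounded by the mean divergence from $P_0^m$. The second follows from (2), because divergence from a product measure is superadditive and convex. The Donsker–Varadhan inequality [15] then gives, for every $f\ge0$,

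$$Q_\mu(f)\le\epsilon^2+\log Q_0(e^f). \tag{12}$$

For achievability, let $\phi(y)=(1+y)\log(1+y)-y$. A law with density $1+y$ relative to $Q_0$ has divergence $Q_0(\phi(y))$. Since $\phi''(y)=1/(1+y)$,

$$\phi(y)\le\frac{y^2}{2(1-p)}\qquad\text{for }y\ge-p,\quad 0\le p<1. \tag{13}$$

Finally, $\mathrm E|u_1|^{2k}=k!/(T)_k$, so for $\mathbf y\in\mathbb C^T$,

$$\mathrm E\,e^{2\,\mathrm{Re}\,\mathbf u^*\mathbf y}=\sum_{k\ge0}\frac{\|\mathbf y\|^{2k}}{k!\,(T)_k}\le e^{\|\mathbf y\|^2/T}. \tag{14}$$

The next two lemmas carry out the optimization, first over the rank and then over the energy.

**Lemma 1.** *For every $a>0$ and every $\mathbf X$,*

$$Q_{\mathbf X}(\ell_a)-1\ge\sum_iF(ax_i).$$

*Equality holds if $\mathbf X$ has rank at most one. The inequality is strict if the rank is larger and the right side is finite. In particular, $\chi^2(Q_a\|Q_0)=F(a^2)$.*

*Proof:* With $\mathbf B=\sqrt a\,\mathbf u\mathbf w^*\mathbf G'$ and $\mathbf Z$ held fixed,

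$$\ell_a(\mathbf Z,S)=\mathrm E\big[\exp\{2\,\mathrm{Re}\,\mathrm{tr}(\mathbf B^*\mathbf Z)-\|\mathbf B\|^2\}\,\big|\,S\big]. \tag{15}$$

Substitute $\mathbf Z=\mathbf X\mathbf G+\mathbf W$, and average over $\mathbf W$ and then over $\mathbf u$. By (14),

$$Q_{\mathbf X}(\ell_a)=\mathrm E\,e^{2\sqrt a\,\mathrm{Re}\,\mathbf u^*\mathbf X\mathbf v}=1+\sum_{k\ge1}\frac{a^k\,\mathrm E\|\mathbf X\mathbf v\|^{2k}}{k!\,(T)_k}.$$

By the unitary invariance of $\mathbf v$,

$$\mathrm E\|\mathbf X\mathbf v\|^{2k}=\mathrm E\Big(\sum_ix_i|v_i|^2\Big)^k\ge\sum_ix_i^k\,\mathrm E|v_1|^{2k}=k!\,(T)_k\,c_k\sum_ix_i^k.$$

The omitted cross terms vanish for rank at most one, and they are positive for $k\ge2$ otherwise. The last claim follows from $\chi^2(Q_a\|Q_0)=Q_a(\ell_a)-1$. ∎

Let $\rho^2\in(0,\infty]$ be the radius of convergence of $F$.

**Definition 1.** A number $a>0$ is *stationary* if either $a<\rho$ and $R'(a)=0$, or $a=\rho$, $R(a)>0$ and the left derivative of $R$ at $a$ is non-negative.

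**Lemma 2.** *There is exactly one stationary point $a_\circ$, and it is the unique maximizer of $R$. With $\gamma=d(a_\circ)/F(a_\circ^2)$,*

$$d(x)\le\gamma F(a_\circ x)\qquad\text{for all }x\ge0,$$

*with equality only at $x=0$ and $x=a_\circ$.*

*Proof:* The function $F$ is lower semicontinuous, so $R$ is upper semicontinuous. It is positive for small $a$. It tends to zero at both $0$ and $\infty$, because $d(a)=O(\min(a,a^2))$ and $F(a^2)\ge c_1a^2+c_2a^4$ with $c_1,c_2>0$. Thus $R$ has a maximizer, and every maximizer is stationary.

Let $a$ be any stationary point. Put $\gamma=d(a)/F(a^2)$ and

$$\psi(x)=\frac{\gamma F(ax)-d(x)}{x}=\gamma\sum_{k\ge1}c_ka^kx^{k-1}-N_r\theta+N_r\theta\int_0^1\frac{dt}{1+t\theta x}.$$

The series is convex in $x$ and the integral is strictly convex. So $\psi$ is strictly convex on the interval where it is finite. Also $\psi(a)=0$, and

$$a\,\psi'(a)=\gamma aF'(a^2)-d'(a)=-d(a)\,R'(a)/R(a),$$

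with left derivatives if $a=\rho$.

If $a<\rho$, then $\psi'(a)=0$, so $\psi(x)>0$ for all positive $x\ne a$. If $a=\rho$, then $\psi'(a)\le0$, so $\psi>0$ on $(0,a)$, while $\psi=\infty$ beyond $a$.

In both cases, for positive $x\ne a$ with $F(x^2)<\infty$, the Cauchy–Schwarz inequality gives

$$d(x)<\gamma F(ax)\le\gamma\sqrt{F(a^2)F(x^2)}.$$

Hence $R(x)<R(a)$. Every stationary point is therefore the unique maximizer. ∎

From now on in this section, write $\ell=\ell_{a_\circ}$ and $F_\circ=F(a_\circ^2)$. Lemmas 1 and 2 together give

$$d(\mathbf X)\le\gamma\,\{Q_{\mathbf X}(\ell)-1\}\qquad\text{for every }\mathbf X, \tag{16}$$

with equality iff $\mathbf X=\mathbf 0$ or $\mathbf X$ has rank one and energy $a_\circ$. Thus the information that any symbol can deliver is bounded by the shift it causes in one fixed statistic of the warden.

The constraint (2) limits relative entropy and does not bound the $\chi^2$-divergence. Two further lemmas are therefore needed for the converse.

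**Lemma 3** (Anderson [16]). *If $f\ge0$ has convex sublevel sets that are symmetric about the origin, then $\mathrm Ef(\mathbf B+\mathbf W)\ge \mathrm Ef(\mathbf W)$ for every fixed matrix $\mathbf B$.*

**Lemma 4.** *There is a constant $C$, depending only on the channel, with the following property. If $\eta$ is small enough, $\epsilon\le\eta$ and $D(Q_\mu\|Q_0)\le\epsilon^2$, then*

$$\mathrm E_\mu\|\mathbf X\|^2\le C\epsilon,\qquad \mathrm E_\mu\big[\|\mathbf X\|^2;\ \|\mathbf X\|^2>1/\eta\big]\le C\eta\epsilon.$$

*Proof:* For $\mathbf X\ne\mathbf 0$, the vector $\mathbf X\mathbf v$ is non-zero with positive probability, and hence so is $\mathbf X\mathbf G$. The continuous function $\mathrm E\min(\|\mathbf X\mathbf G\|^2,1)$ is therefore at least some $3c>0$ on the unit sphere, where $c\le1/3$. Consequently

$$\Pr\{\|\mathbf X\mathbf G\|^2\ge c\|\mathbf X\|^2\}\ge2c\qquad\text{for all }\mathbf X.$$

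Put $V=\|\mathbf Z\|^2$. Then $Q_{\mathbf X}(V)-Q_0(V)\ge c^2\|\mathbf X\|^2$. By the symmetry of $\mathbf W$, we also have $V\ge c\|\mathbf X\|^2$ with probability at least $c$.

Taking $f=\epsilon V$ in (12) gives $Q_\mu(V)-Q_0(V)=O(\epsilon)$, which proves the first bound.

Next take $f=\min(\epsilon V^2,V/2)$. Since $e^f\le1+f+\epsilon^2V^4e^{V/2}$, (12) gives

$$\mathrm E_\mu[Q_{\mathbf X}(f)-Q_0(f)]=O(\epsilon^2).$$

The integrand is non-negative by Lemma 3. If $\|\mathbf X\|^2>1/\eta$, then $Q_{\mathbf X}(f)\ge c^3\epsilon\|\mathbf X\|^2/\eta$. For small $\eta$, the term $Q_0(f)\le\epsilon Q_0(V^2)$ is at most half of this. The second bound follows. ∎

The last lemma is a coding theorem, proved in Appendix A, that serves both cases.

**Lemma 5.** *Let $p\to0$ and $mp\to\infty$. Suppose either that $T$ and $a$ are fixed, or that $\liminf a>0$ and $a/T\to0$. Then there are codes with $P_e\to0$ and $\log M\ge(1-o(1))\,mp\,d(a)$ for which $\widehat Q=Q_\mu^m$, where $\mu=\mu_{a,p}$.*

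*Proof of Theorem 2:* Let $\ell_\mu=dQ_\mu/dQ_0$. Averaging (16) and applying the Cauchy–Schwarz inequality,

$$\mathrm E_\mu[d(\mathbf X)]\le\gamma\,Q_0\big((\ell_\mu-1)(\ell-1)\big)\le\gamma\sqrt{F_\circ\,\chi^2(Q_\mu\|Q_0)}.$$

This is (9). The first step is tight iff almost every non-zero symbol has rank one and energy $a_\circ$. In that case the inner product equals $pF_\circ$, where $p=\Pr\{\mathbf X\neq\mathbf 0\}$. The second step is then tight iff $\ell_\mu-1=p(\ell-1)$. This proves the equality condition.

*Achievability.* Fix $\eta\in(0,1)$, and take $\mu=\mu_{a_\circ,p}$ with $p=(1-\eta)\sqrt{2\delta/(mF_\circ)}$. By (13) and Lemma 1,

$$mD(Q_\mu\|Q_0)\le(1-\eta)^2\delta/(1-p),$$

so (2) holds for large $m$. Lemma 5 gives $\log M\ge(1-\eta-o(1))\sqrt{2m\delta}\,R(a_\circ)$. Let $\eta\to0$.

*Converse.* Fix a small $\eta$, and let $f_K=\min(\ell,K)$. The function $\mathbf X\mapsto Q_{\mathbf X}(f_K)$ is continuous, because $f_K$ is bounded and $Q_{\mathbf X}$ is continuous in total variation. It increases to $Q_{\mathbf X}(\ell)$ as $K\to\infty$. By (16), the increasing open sets

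$$\big\{\mathbf X:\ \gamma\,(Q_{\mathbf X}(f_K)-1)>(1-\eta)\,d(\mathbf X)\big\}$$

cover all $\mathbf X\ne\mathbf 0$. Fix $K$ so that this set contains the compact set $\mathcal A=\{\eta\le\|\mathbf X\|^2\le1/\eta\}$.

By (15), $\ell$ is convex and even in $\mathbf Z$. Lemma 3, applied conditionally on $(\mathbf G,S)$, gives $Q_{\mathbf X}(f_K)\ge Q_0(f_K)$ for every $\mathbf X$. Since also $Q_0(f_K)\le1$,

$$(1-\eta)\,\mathrm E_\mu[d(\mathbf X);\mathcal A]\le\gamma\,\{Q_\mu(f_K)-Q_0(f_K)\}.$$

Truncation does not increase variance, so the variance of $f_K$ under $Q_0$ is at most $F_\circ$. Apply (12) to $tf_K$ with $t=\epsilon\sqrt{2/F_\circ}$. This gives

$$Q_\mu(f_K)-Q_0(f_K)\le\frac{\epsilon^2}{t}+\frac{tF_\circ}{2}+O(t^2)=\epsilon\sqrt{2F_\circ}+O(\epsilon^2).$$

Outside $\mathcal A$, use $d(\mathbf X)\le N_r\min(\theta^2\|\mathbf X\|^4,\theta\|\mathbf X\|^2)$. By Lemma 4, those symbols contribute at most $C'\eta\epsilon$ to $\mathrm E_\mu[d(\mathbf X)]$, with $C'$ independent of $\eta$. Hence

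$$\mathrm E_\mu[d(\mathbf X)]\le\epsilon\Big\{\frac{\sqrt2R(a_\circ)}{1-\eta}+C'\eta+o(1)\Big\}.$$

Substitute this in (11) and note that $m\epsilon=\sqrt{n\delta/T}$. Letting $m\to\infty$ and then $\eta\to0$ proves (8). ∎

## IV. The Growing-Coherence Case

The warden is now the noncoherent Rayleigh warden. We first obtain a benchmark. Taking $f=t\|\mathbf Z\|^2$ in (12), with $0<t<1$, gives

$$N_w\,\mathrm E_\mu\|\mathbf X\|^2\le\frac{\epsilon^2}{t}+\frac{TN_w\,t}{2(1-t)}.$$

With $t=\epsilon\sqrt{2/(TN_w)}$, the total energy of a covert code satisfies

$$m\,\mathrm E_\mu\|\mathbf X\|^2\le(1+o(1))\sqrt{2n\delta/N_w}, \tag{17}$$

whether or not $T$ grows. If the receiver knows $\mathbf H$, the divergence (3) becomes $N_r\theta\|\mathbf X\|^2$. Even a coherent receiver is therefore limited to

$$L_{\rm coh}=N_r\theta\sqrt{2/N_w},$$

and it attains this value (Appendix A).

The limit of (10) as $T\to\infty$ is strictly smaller than $L_{\rm coh}$. The next theorem shows how the gap closes when $T$ and $n$ grow together. Let

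$$\Lambda(\lambda)=\lambda-1-\log\lambda,$$

and let $J:[0,\infty)\to[1,\infty)$ be the inverse of $\Lambda$ on $[1,\infty)$.

**Theorem 3** (Growing-coherence case). *Let $T\to\infty$, $n/T\to\infty$ and $(\log n)/T\to\kappa$. If $\kappa=0$, then $L=L_{\rm coh}$. Otherwise*

$$L=N_r\sqrt{\frac2{N_w}}\,\Big\{\theta-\frac{\log(1+\theta a_\kappa)}{a_\kappa}\Big\},\qquad a_\kappa=\frac{J(\kappa/2)}{J(\kappa)-J(\kappa/2)}, \tag{18}$$

*where $a_\infty=1$.*

The proof occupies the next two subsections. Throughout, $b=a/(1+a)$. For $0<\kappa<\infty$, put $\lambda_\kappa=J(\kappa)$. Then $a<a_\kappa$ iff $b\lambda_\kappa<J(\kappa/2)$, and likewise with both inequalities reversed. We will use the identity

$$\Lambda(\lambda)-\Lambda(b\lambda)=(1-b)\lambda+\log b=\Lambda(1/b)+(1-b)(\lambda-1/b). \tag{19}$$

### A. Bounding the energy of a symbol

For $\kappa=0$, the converse follows from (11) and (17). Let $\kappa>0$ and fix $a>a_\kappa$. We show that symbols with $x_1>a$ carry negligible energy.

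Let $V$ now be the energy received in a block at the warden's first antenna. Put

$$\lambda_n=J\big((\log n)/T\big),\qquad t=1-1/\lambda_n,\qquad f=t\,(V-T\lambda_n)_+ .$$

Since $\kappa>0$, $t$ is bounded away from zero. Under $Q_0$ the variable $V$ is distributed as $\Gamma_T$, so

$$Q_0(e^f)\le1+e^{-T\Lambda(\lambda_n)}=1+1/n.$$

Under $Q_{\mathbf X}$, $V$ stochastically dominates $(1+x_1)\Gamma_1+\Gamma_{T-1}$. Because the exponential law is memoryless, $x_1>a$ implies

$$Q_{\mathbf X}(f)\ge t(1+x_1)\pi_n,\qquad \pi_n=\Pr\{(1+a)\Gamma_1+\Gamma_{T-1}>T\lambda_n\}.$$

Since $\|\mathbf X\|^2\le N_tx_1$, (12) now gives

$$m\,\mathrm E_\mu\big[\|\mathbf X\|^2;\ x_1>a\big]\le\frac{N_t(\delta+1)}{t\,\pi_n}. \tag{20}$$

*Case 1: $\kappa=\infty$.* Here $T\lambda_n\sim\log n$. Thus $\pi_n\ge e^{-T\lambda_n/(1+a)}=n^{-1/(1+a)+o(1)}$, where $a>1$.

*Case 2: $0<\kappa<\infty$.* Here $\lambda_n\to\lambda_\kappa>1/b$. Cramér's theorem and (19) give

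$$\pi_n\ge\Pr\{\Gamma_{T-1}>T/b\}\;e^{-(1-b)T(\lambda_n-1/b)}=e^{-T\{\kappa-\Lambda(b\lambda_\kappa)\}+o(T)},$$

where $\Lambda(b\lambda_\kappa)>\kappa/2$.

In both cases $\sqrt n\,\pi_n\to\infty$, so (20) is $o(\sqrt n)$. These symbols contribute $o(\sqrt n)$ to (11), since $d(\mathbf X)\le N_r\theta\|\mathbf X\|^2$. All other symbols satisfy $d(\mathbf X)\le\|\mathbf X\|^2d(a)/a$, because $d(x)/x$ is increasing. By (17), $L\le\sqrt{2/N_w}\;d(a)/a$. Letting $a\downarrow a_\kappa$ proves the converse.

### B. Achieving the bound

Fix $\eta\in(0,1)$. For an energy $a$ chosen below, use $\mu=\mu_{a,p}$ with

$$s=T/a^2,\qquad p=(1-\eta)\sqrt{2\delta s/(mN_w)}.$$

Then $mp\to\infty$ and $mp\,d(a)=(1-\eta)\sqrt{2n\delta/N_w}\;d(a)/a$. In each case below, $p\to0$ and $a/T\to0$, so Lemma 5 applies. It remains to verify (2), for which it suffices that

$$D(Q_\mu\|Q_0)\le(1+o(1))\frac{p^2N_w}{2(1-\eta)s}. \tag{21}$$

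In an active block, $\mathbf Z=\sqrt a\,\mathbf u\mathbf g^*+\mathbf W$ with $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I_{N_w})$. Let $Q_{a,\mathbf g}$ be the law of $\mathbf Z$ given $\mathbf g$, with density $\ell_{a,\mathbf g}$ relative to $Q_0$. By (14), and then by $D\le\log(1+\chi^2)$,

$$Q_0(\ell_{a,\mathbf g}\,\ell_{a,\mathbf g'})\le e^{|\mathbf g^*\mathbf g'|^2/s},\qquad D(Q_{a,\mathbf g}\|Q_0)\le\|\mathbf g\|^4/s. \tag{22}$$

Split $\ell_a=\mathrm E\,\ell_{a,\mathbf g}$ as $\ell'+\ell''$, where $\ell'$ is the contribution of $\|\mathbf g\|^2\le\eta s$. Put $r=Q_0(\ell'')$, so that $r\le2^{N_w}e^{-\eta s/2}$. Averaging the first bound in (22) over an independent copy $\mathbf g'$,

$$\mathrm{Var}_{Q_0}(\ell')\le \mathrm E\Big[\frac{\|\mathbf g\|^2/s}{1-\|\mathbf g\|^2/s};\ \|\mathbf g\|^2\le\eta s\Big]\le\frac{N_w}{(1-\eta)s}. \tag{23}$$

*Case 1: $\kappa=\infty$.* Take $a=1$. For large $T$, Lemma 1 gives $\chi^2(Q_1\|Q_0)=F(1)=N_w/(T-N_w-1)$. Then (21) follows from (13).

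*Case 2: $\kappa=0$.* Choose $a$ so that $s=\sqrt{\min(T,m)\log m}$. Then $a\to\infty$, $s/m\to0$ and $s/\log m\to\infty$. With $q=p/(1-pr)$,

$$1-p+p\ell_a=(1-pr)\big\{1+q(\ell'-Q_0(\ell'))\big\}+pr\cdot\ell''/r$$

is a mixture of two densities. Convexity of divergence, together with (13), (22) and (23), gives

$$D(Q_\mu\|Q_0)\le\frac{q^2N_w}{2(1-q)(1-\eta)s}+\frac ps\,\mathrm E\big[\|\mathbf g\|^4;\ \|\mathbf g\|^2>\eta s\big].$$

The last expectation is $O(e^{-\eta s/2})=o(m^{-1/2})=o(p)$. This proves (21). Since $d(a)/a\to N_r\theta$, the value $L_{\rm coh}$ is approached as $\eta\to0$.

*Case 3: $0<\kappa<\infty$.* Here a truncation of the output is needed as well. Let $\lambda$ be the largest eigenvalue of $\mathbf Z^*\mathbf Z/T$. The following bounds are proved in Appendix C.

**Lemma 6.** *Let $T\ge N_w$ and $\tau=N_w\log(T+1)+N_w+2$. On $[1,\infty)$, the density of $\lambda$ under $Q_0$ is at most $e^{-T\Lambda(\lambda)+\tau\lambda}$. For every $\mathbf Z$,*

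$$\ell_a(\mathbf Z)\le\bar\ell(\lambda)\triangleq\exp\{T\Lambda(\max(b\lambda,1))+\tau\max(\lambda,1)\}.$$

Fix $a<a_\kappa$ close enough to $a_\kappa$ that $b\lambda_\kappa>1$. Then $\Lambda(b\lambda_\kappa)<\kappa/2$ and $p=e^{-\kappa T/2+o(T)}$. We split $D(Q_\mu\|Q_0)=Q_0\big(\phi(p(\ell_a-1))\big)$ at $\lambda=\lambda_\kappa$.

Consider first $\lambda>\lambda_\kappa$. The bound $\phi(y)\le y\log(1+y)$ for $y\geq0$ and the bound $\phi(y)\le|y|$ for $y\le0$ give $\phi(p(\ell_a-1))\le p\,\bar\ell\log\bar\ell$. By Lemma 6 and (19), this region contributes at most

$$p\int_{\lambda_\kappa}^\infty(T+\tau)\lambda\;e^{-T\{(1-b)\lambda+\log b\}+2\tau\lambda}\,d\lambda=p\,e^{-T\{\kappa-\Lambda(b\lambda_\kappa)\}+o(T)}.$$

This is $p^2$ times a factor that is exponentially small in $T$.

Consider next $\lambda\le\lambda_\kappa$. Since $\ell''\le\ell_a\le\bar\ell$,

$$Q_0(\ell''^{\,2};\ \lambda\le\lambda_\kappa)\le r\,\bar\ell(1/b)+\int_{1/b}^{\lambda_\kappa}e^{T\{2\Lambda(b\lambda)-\Lambda(\lambda)\}+3\tau\lambda}\,d\lambda.$$

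The first term is exponentially small, because $r$ is and $\bar\ell(1/b)=e^{o(T)}$. The function $2\Lambda(b\lambda)-\Lambda(\lambda)$ has second derivative $1/\lambda^2>0$ and is negative at both endpoints. So the integral is exponentially small as well.

Now write $\ell_a-1=(\ell'-Q_0(\ell'))+\ell''-r$. Minkowski's inequality and (23) give

$$Q_0\big((\ell_a-1)^2;\ \lambda\le\lambda_\kappa\big)\le(1+o(1))\frac{N_w}{(1-\eta)s}.$$

Together with (13), this proves (21). Letting $\eta\to0$ and $a\uparrow a_\kappa$ completes the proof of Theorem 3. ∎

### C. Remarks

1. The converse uses two simple statistics. The warden's total received energy limits the total transmitted energy. Its excess energy in individual blocks limits the energy of a symbol. Under a limit $a$ on the latter, the receiver loses the fraction $\log(1+\theta a)/(\theta a)$ of the coherent throughput.

2. For $\theta=1$, the ratio $L/L_{\rm coh}$ is $1-\log2\approx0.31$ whenever $T\to\infty$ more slowly than $\log n$. This fraction appears in [9] as the limit on the energy efficiency attainable with a positive wideband slope. The ratio is about $0.54$ at $\kappa=1$ and $0.87$ at $\kappa=0.01$. As $\kappa\to0$, $a_\kappa\sim(1+\sqrt2)/\sqrt\kappa$.

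3. The capacity does not depend on $N_t$ in any of the three regimes, and the rank-one input (7) achieves it in all of them.

## V. Conclusion

We have determined the covert capacity of the noncoherent MIMO block Rayleigh fading channel under a relative entropy constraint. At a fixed coherence length, an isotropic rank-one symbol of a single energy is optimal against every warden in the class of Section II. This includes the on-off conjecture of [7]. When the coherence length grows and the warden is noncoherent with Rayleigh fading, the capacity is given by (18), and the coherent value is reached exactly when $T/\log n\to\infty$. The growing-coherence case for other wardens, and other measures of covertness, are not treated here.

## Appendix

### A. Proof of Lemma 5

Draw all blocks of all codewords independently from $\mu_{a,p}$, and let the codebook be the key. Then $\widehat Q=Q_\mu^m$. Let $P_\mu=(1-p)P_0+pP_a$ be the receiver's output law in one block. The information density of a block is

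$$\imath=\log\frac{dP_{\mathbf X}}{dP_0}-\log\frac{dP_\mu}{dP_0}.$$

Shannon's threshold bound [15] states that $P_e\le\Pr\{\sum_j\imath_j\le\log M+h\}+e^{-h}$ for every $h>0$. Since $d(a)/a$ is bounded away from zero, it suffices to show that $\sum_j\imath_j\ge mp\,d(a)-o(mpa)$ in probability.

The first term of $\imath$ is zero in an idle block. In an active block it is distributed as $\theta a\Gamma_{N_r}-N_r\log(1+\theta a)$. Its sum over the blocks has mean $mp\,d(a)$ and variance $O(mpa^2)$. Chebyshev's inequality applies because $mp\to\infty$.

The positive part of $\sum_j\log(dP_\mu/dP_0)$ has mean at most $mD(P_\mu\|P_0)+1$. By Markov's inequality, it remains to show that $D(P_\mu\|P_0)=o(pa)$.

For fixed $T$ and $a$, put $y=dP_a/dP_0-1$. Then $\phi(py)/p\to0$ pointwise. By convexity it is dominated by $\phi(y)$, whose integral is $D(P_a\|P_0)\le d(a)$. Dominated convergence gives the claim.

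If $a/T\to0$, then convexity and (22), with $\theta a$ and $N_r$ in place of $a$ and $N_w$, give

$$D(P_\mu\|P_0)\le p\,\theta^2a^2N_r(N_r+1)/T=o(pa).\qquad∎$$

If the receiver knows $\mathbf H$, the first term in an active block has mean $N_r\theta a$ and second moment $O(a^2)$. The same proof then applies with $N_r\theta a$ in place of $d(a)$. The inputs of Section IV-B thus achieve $L_{\rm coh}$ for growing $T$. For fixed $T$, the throughput $N_r\theta a\sqrt{2/(TF(a^2))}$ is achievable, and it tends to $L_{\rm coh}$ as $a\to0$.

### B. Length of the key

We follow the resolvability approach of [3]. Take $a=a_\circ$ and $p$ as in the proof of Theorem 2. Draw a public random codebook of $MM'$ words, where $M'$ is the number of key values.

Let $\jmath=\log(dQ_{\mathbf X}/dQ_\mu)$. For $0<t\le1$, Jensen's inequality and $\log(1+x)\le x^t/t$ give the bound of [17],

$$\mathrm E\,D(\widehat Q\|Q_\mu^m)\le t^{-1}(MM')^{-t}\,(\mathrm Ee^{t\jmath})^m.$$

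Put $d_w=N_w\{a-\log(1+a)\}$. In an idle block, the mean of $e^{t\jmath}$ is $Q_0\big((1+p(\ell_a-1))^{-t}\big)=1+O(p^2)$. In an active block, for small $t$, it is at most

$$(1-p)^{-t}\,\mathrm E\,e^{t\{a\Gamma_{N_w}-N_w\log(1+a)\}}=(1-p)^{-t}\{1+td_w+O(t^2)\}.$$

For a small fixed $t$, the bound therefore vanishes if $\log(MM')\ge(1+\eta)\,mp\,d_w$. Moreover,

$$\mathrm E\,D(\widehat Q\|Q_0^m)=\mathrm E\,D(\widehat Q\|Q_\mu^m)+mD(Q_\mu\|Q_0)\le(1-\eta)^2\delta+o(1).$$

So for large $m$, (2) holds with probability at least $\eta$, while $P_e\to0$ in probability. Some codebook has both properties. Since $mp=O(\sqrt n)$ and $\log M\sim mp\,d(a)$, Remark 5 of Section III-A follows.

### C. Proof of Lemma 6

Write $N=N_w$. The density bound follows the argument of Edelman [18]. Under $Q_0$, the ordered eigenvalues $z_1\ge\dots\ge z_N$ of $\mathbf Z^*\mathbf Z$ have joint density

$$\prod_{i=1}^N\frac{z_i^{T-N}e^{-z_i}}{(T-i)!\,(N-i)!}\ \prod_{i<j}(z_i-z_j)^2.$$

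Bound each $(z_1-z_j)^2$ by $z_1^2$, drop the restriction $z_2\le z_1$, and integrate out $z_2,\dots,z_N$. The density of $z_1$ is then at most

$$\frac{z_1^{T+N-2}e^{-z_1}}{(T-1)!\,(N-1)!}.$$

Since $T!\ge(T/e)^T$, the density of $\lambda=z_1/T$ is at most $T^N\lambda^{N-2}e^{-T\Lambda(\lambda)}$. This proves the first claim.

Next, $\ell_a(\mathbf Z)=(1+a)^{-N}\,\mathrm E\exp(b\|\mathbf Z^*\mathbf u\|^2)$. We have $\|\mathbf Z^*\mathbf u\|^2\le T\lambda\beta$, where $\beta$ is the squared norm of the projection of $\mathbf u$ on an $N$-dimensional subspace containing the columns of $\mathbf Z$. Its moments are $\mathrm E\beta^k=(N)_k/(T)_k$. With $x=\max(b\lambda,1)$ and $y=x(1+1/T)$,

$$\ell_a(\mathbf Z)\le\sum_{k\ge0}\frac{(N)_k}{k!}\Big(\frac xy\Big)^k\frac{(Ty)^k}{(T)_k}\le(T+1)^N\sup_k\frac{(Ty)^k}{(T)_k}.$$

Comparing a sum of logarithms with an integral gives, for every $k$,

$$\frac{(Ty)^k}{(T)_k}\le y\exp\Big\{\int_0^\infty\Big(\log\frac{Ty}{T+t}\Big)_+dt\Big\}=y\,e^{T\Lambda(y)}.$$

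Finally, $y\le2x\le e^x$, $T\Lambda(y)\le T\Lambda(x)+x$ and $x\le\max(\lambda,1)$. The second claim follows. ∎

## References

[1] B. A. Bash, D. Goeckel, and D. Towsley, "Limits of reliable communication with low probability of detection on AWGN channels," *IEEE J. Sel. Areas Commun.*, vol. 31, no. 9, 2013.

[2] L. Wang, G. W. Wornell, and L. Zheng, "Fundamental limits of communication with low probability of detection," *IEEE Trans. Inform. Theory*, vol. 62, no. 6, 2016.

[3] M. R. Bloch, "Covert communication over noisy channels: A resolvability perspective," *IEEE Trans. Inform. Theory*, vol. 62, no. 5, 2016.

[4] A. Abdelaziz and C. E. Koksal, "Fundamental limits of covert communication over MIMO AWGN channel," arXiv:1705.02303.

[5] S.-Y. Wang and M. R. Bloch, "Covert MIMO communications under variational distance constraint," arXiv:2102.11336.

[6] C. Liu, J. Wang, Q. Zhang, J. Xu, and L. Zhou, "Second-order asymptotics for covert communication over quasi-static multiple-antenna fading channels," arXiv:2603.29645.

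[7] M. Tahmasbi, A. Savard, and M. R. Bloch, "Covert capacity of non-coherent Rayleigh-fading channels," *IEEE Trans. Inform. Theory*, vol. 66, no. 4, pp. 1979–2005, 2020.

[8] A. R. Ramtin, D. Goeckel, and D. Towsley, "Fundamental scaling laws of covert communication in the presence of block fading," arXiv:2407.13898.

[9] S. G. Srinivasan and M. K. Varanasi, "Optimal constellations for the low SNR noncoherent MIMO block Rayleigh fading channel," arXiv:0706.3710.

[10] S. Verdú, "Spectral efficiency in the wideband regime," *IEEE Trans. Inform. Theory*, vol. 48, no. 6, 2002.

[11] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inform. Theory*, vol. 45, no. 1, 1999.

[12] L. Zheng, D. N. C. Tse, and M. Médard, "Channel coherence in the low SNR regime," *IEEE Trans. Inform. Theory*, vol. 53, no. 3, 2007.

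[13] Yu. I. Ingster, "Some problems of hypothesis testing leading to infinitely divisible distributions," *Math. Methods Statist.*, vol. 6, 1997.

[14] D. Donoho and J. Jin, "Higher criticism for detecting sparse heterogeneous mixtures," *Ann. Statist.*, vol. 32, no. 3, 2004.

[15] Y. Polyanskiy and Y. Wu, *Information Theory: From Coding to Learning*, Cambridge University Press, 2025.

[16] T. W. Anderson, "The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities," *Proc. Amer. Math. Soc.*, vol. 6, 1955.

[17] M. Hayashi, "Exponential decreasing rate of leaked information in universal random privacy amplification," *IEEE Trans. Inform. Theory*, vol. 57, no. 6, 2011.

[18] A. Edelman, "Eigenvalues and condition numbers of random matrices," *SIAM J. Matrix Anal. Appl.*, vol. 9, no. 4, 1988.
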